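\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Sym}{\mathsf S}
\newcommand{\NR}{\mathsf{NR}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Cocycle triples and vanishing adjoint cohomology]{The controlling algebra of cocycle triples and perfect Lie algebras with vanishing adjoint cohomology in arbitrarily many degrees}
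\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we first describe the graded Lie algebra controlling cocycle triples, which consist of a Lie algebra, a representation $M$ and a $2$-cocycle with values in $\Sym^2M$. Then we attach to a triple a Lie algebra whose adjoint cohomology, in any prescribed range of degrees, is computed by the cohomology of the triple. As an application, we obtain for every $k$ a finite-dimensional complex Lie algebra $\g$ which is perfect, is not semisimple, and satisfies $H^p(\g,\g)=H_p(\g,\g)=0$ for all $p\le k$. Thus every version of Pirashvili's conjecture with a bound on the degree is false. Finally, an embedding tensor yields a non-semisimple Leibniz algebra of dimension $15$ whose Leibniz homology vanishes in all positive degrees. The conjecture for Lie algebras with no bound on the degree remains open.
\end{abstract}

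\subjclass[2020]{17B56, 17B20, 17A32}
\keywords{perfect Lie algebra, sympathetic Lie algebra, adjoint cohomology, controlling algebra, embedding tensor, Leibniz homology}

\maketitle
\tableofcontents

\section{Introduction}

A complex semisimple Lie algebra $\g$ is perfect, and $H^p(\g,\g)=0$ for all $p$. It is an old problem to decide how much of this vanishing forces a finite-dimensional perfect Lie algebra to be semisimple. Angelopoulos \cite{An} showed that the degrees $p\le1$ are not enough. Perfect Lie algebras with $H^0(\g,\g)=H^1(\g,\g)=0$ are now called sympathetic, and Benayadi \cite{Be} found a non-semisimple one of dimension $25$. Arnal, Benamor, Benayadi and Pinczon \cite{ABBP} showed that the degrees $p\le2$ are not enough either. See \cite{BW} for the adjoint cohomology of sympathetic Lie algebras, and \cite{GOR} for recent families of Lie algebras without outer derivations. As far as we know, no non-semisimple perfect Lie algebra was known whose adjoint cohomology vanishes in all degrees $p\le3$.

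The same problem arises from Leibniz algebras. Ntolo \cite{Nt} and Pirashvili \cite{P1} proved that the Leibniz homology $HL_p(\g)$ of a semisimple Lie algebra is zero for $p\ge1$, and Pirashvili \cite{P2} conjectured the converse. In an equivalent form, his conjecture says that a perfect Lie algebra with $H^p(\g,\g)=0$ for all $p$ is semisimple \cite{P2,BW}.

In this article, we settle the problem for every bounded range of degrees, and we settle the analogue of the conjecture for Leibniz algebras. In both cases the answer is negative:
\begin{enumerate}
\item for every $k$ there is a finite-dimensional perfect Lie algebra $\g$ which is not semisimple, with $H^p(\g,\g)=0$ for $p\le k$ and for $p\ge\dim\g-k$, and with $HL_p(\g)=0$ for $1\le p\le k+1$. Its radical can be chosen to map onto any given nilpotent Lie algebra (Theorem \ref{thm:main} and Corollary \ref{cor:HL});
\item there is a non-semisimple Leibniz algebra $L$ of dimension $15$ with $HL_p(L)=0$ for all $p\ge1$ (Theorem \ref{thm:Leibniz}).
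\end{enumerate}
We stress that this falls short of deciding Pirashvili's conjecture itself. The Lie algebra in (1) depends on $k$, and we do not control its cohomology in the middle degrees. What (1) shows is that a proof of the conjecture would have to use degrees arbitrarily far from both ends of the complex.

Let us explain the method. The basic obstacle is that a grading of the radical gives an outer derivation. Since \cite{An}, this derivation has been removed by brackets that respect no grading, but such brackets make the higher cohomology hard to compute. We get around this with the approach that Sheng, Tang and Zhu \cite{STZ} take to Lie-Leibniz triples. They regard a Lie algebra, a representation and one further tensor as a single Maurer-Cartan element of a controlling algebra. The resulting cohomology sits in a long exact sequence, whose connecting map records how symmetries of the Lie algebra and the representation move the tensor. In our setting the further tensor is a $2$-cocycle (Section \ref{sec:control}). The Lie algebra and the representation remain graded, so that each term of the sequence can be computed. Only the cocycle is inhomogeneous, and it is chosen to make the connecting map bijective (Section \ref{sec:example}). To return from triples to Lie algebras, we lift the controlling algebra to a larger space containing a symplectic Lie algebra of large rank. By Kostant's theorem \cite{Ko}, this lift preserves cohomology in a long range (Section \ref{sec:envelope}).

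Finally, in Section \ref{sec:Leibniz}, we pass to Leibniz homology by means of the differential graded Lie algebra of an equivariant embedding tensor, which appears in \cite{LP,Mo}.

We work over $\C$. Lie algebras and modules are finite-dimensional, except for the free and induced objects in Section \ref{sec:Leibniz}.

\section{The controlling graded Lie algebra and cohomology of cocycle triples}\label{sec:control}

In this section, first we characterize cocycle triples as Maurer-Cartan elements. Then we define their cohomology and place it in a long exact sequence.

\subsection{The controlling graded Lie algebra}

\begin{defi}
A {\bf cocycle triple} $(\q,\rho,\varphi)$ consists of a Lie algebra $(\q,\mu)$, a representation $\rho:\q\to\gl(M)$, and a $2$-cocycle $\varphi:\wedge^2\q\to\Sym^2M$.
\end{defi}

For a vector space $E$, the Nijenhuis-Richardson bracket $[\cdot,\cdot]_\NR$ on $\oplus_p\Hom(\wedge^pE,E)$ is the graded commutator of the insertion product $\circ$. A $p$-cochain has degree $p-1$. The Maurer-Cartan elements are the Lie brackets on $E$, and bracketing with one of them is, up to sign, its Chevalley-Eilenberg differential \cite{NR}.

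Let $\q$ and $M$ be vector spaces, and put
\[
\fC^p=\Hom(\wedge^p\q,\q)\oplus\Hom(\wedge^{p-1}\q,\gl(M))\oplus\Hom(\wedge^p\q,\Sym^2M),\qquad p\ge0.
\]
Let $Y$ be a $\gl(M)$-module containing $\Sym^2M$ as a submodule. The {\bf lift} of $(f,A,\psi)\in\fC^p$ is the $p$-cochain $f+\hat A+\psi$ on $\q\oplus Y$ defined as follows. The maps $f$ and $\psi$ vanish if some argument lies in $Y$. The skew-symmetric map $\hat A$ vanishes unless exactly one argument lies in $Y$, and
\[
\hat A(x_1,\cdots,x_{p-1},y)=A(x_1,\cdots,x_{p-1})y,\qquad\forall x_i\in\q,\ y\in Y.
\]

\begin{pro}\label{pro:MC}
The lifts form a graded Lie subalgebra, and the resulting bracket on $\oplus_p\fC^p$ does not depend on $Y$. Its Maurer-Cartan elements $(\mu,\rho,\varphi)$ are exactly the cocycle triples.
\end{pro}

\begin{proof}
The lift is injective, since $\Sym^2M$ is a faithful $\gl(M)$-module. Inserting $f$ into a cochain of any of the three types gives a cochain of the same type. The product $\hat A\circ\psi$ is of the third type. The graded commutator of $\hat A$ and $\hat A'$ is of the second type, and is computed from the commutator in $\gl(M)$. All other insertions are zero. This proves the first statement. The lift of $(\mu,\rho,\varphi)$ is a bracket on $\q\oplus Y$ for which $Y$ is an abelian ideal. Its Jacobi identity says that $\mu$ is a Lie bracket, that $\rho$ is a representation and that $\varphi$ is a cocycle.
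\end{proof}

\subsection{Cohomology of cocycle triples}

Fix a Levi decomposition $\q=\s\ltimes\n$. For a $\q$-module $F$ we abbreviate the relative cohomology by
\[
\cH^p(F):=H^p(\q,\s;F)=H^p(\n,F)^\s .
\]
The factorization theorem of Hochschild and Serre \cite{HS} states that
\begin{equation}\label{eq:HS}
H^p(\q,F)\cong\bigoplus_{i+j=p}H^i(\s,\C)\otimes H^j(\n,F)^\s .
\end{equation}
If $\n$ acts trivially on $F$, then
\begin{equation}\label{eq:trivial}
\cH^p(F)=\Hom_\s(H_p(\n),F).
\end{equation}

From now on we assume that $\varphi$ is a relative cocycle, that is, $\varphi$ is $\s$-invariant and $\varphi(\s,\cdot)=0$. Then $\s$ is a subalgebra of $\q\oplus Y$. Hence the $\s$-invariant elements of $\fC^p$ which vanish when an argument lies in $\s$ form a complex $\fC^\bullet(\q,\rho,\varphi)$, with differential $[(\mu,\rho,\varphi),\cdot]$.

\begin{defi}
The cohomology of this complex is called the {\bf cohomology of the cocycle triple}, and is denoted by $\cH^p(\q,\rho,\varphi)$.
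\end{defi}

The cochains $(0,0,\psi)$ form a subcomplex. The quotient is the relative version of the complex of a Lie algebra with a representation used in \cite{STZ}. We denote its cohomology by $\cH^p(\q,\rho)$.

\begin{thm}\label{thm:LES}
There are long exact sequences
\begin{gather*}
\cdots\to\cH^{p-1}(\gl(M))\to\cH^p(\q,\rho)\to\cH^p(\q)\to\cH^{p}(\gl(M))\to\cdots,\\
\cdots\to\cH^p(\Sym^2M)\to\cH^p(\q,\rho,\varphi)\to\cH^p(\q,\rho)\stackrel{\Omega^p}{\longrightarrow}\cH^{p+1}(\Sym^2M)\to\cdots.
\end{gather*}
Up to sign, $\Omega^1$ sends the class of $(D,A)$ to the class of $A\circ\varphi-\varphi(D\cdot,\cdot)-\varphi(\cdot,D\cdot)$.
\end{thm}

\begin{proof}
By the list of insertions in the proof of Proposition \ref{pro:MC}, the cochains $(0,0,\psi)$ and the cochains $(0,A,\psi)$ form two nested subcomplexes. The three successive quotients are the relative Chevalley-Eilenberg complexes with coefficients in $\Sym^2M$, in $\gl(M)$ (shifted by one), and in $\q$. This gives both sequences. The formula for $\Omega^1$ is that of $[D+\hat A,\varphi]_\NR$.
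\end{proof}

\section{Symplectic envelopes and their adjoint cohomology}\label{sec:envelope}

In this section, we associate a Lie algebra to a cocycle triple, and compare the two cohomologies.

\subsection{The symplectic envelope}

Let $(W,\omega)$ be a symplectic vector space of dimension $2m$, where $m\ge2$. Define a $2$-step nilpotent Lie algebra
\[
\fu=(W\otimes M)\oplus\Sym^2M,\qquad[w\otimes a,w'\otimes a']=\omega(w,w')\,aa',
\]
and put $\fk=\fsp(W)\ltimes\fu$. The subspace $\Sym^2M$ is central in $\fk$. The Lie algebra $\gl(M)$ acts on $\fk$ by derivations which vanish on $\fsp(W)$. We take $Y=\fk$, and we denote by $\kappa$ the bracket of $\fk$, extended by zero to $\q\oplus\fk$.

\begin{pro}\label{pro:envelope}
The cochain $\kappa+\mu+\hat\rho+\varphi$ is a Lie bracket on $\g=\q\oplus\fk$, with Levi subalgebra $\s'=\s\oplus\fsp(W)$ and radical $\fr=\n\oplus\fu$. The lift is a map of complexes
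\begin{equation}\label{eq:lift}
\fC^\bullet(\q,\rho,\varphi)\longrightarrow C^\bullet(\g,\s';\g).
\end{equation}
\end{pro}

\begin{proof}
We have $[\kappa,f]_\NR=0$ because both insertions vanish. We have $[\kappa,\hat A]_\NR=0$ because $\gl(M)$ acts by derivations, and $[\kappa,\psi]_\NR=0$ because $\Sym^2M$ is central. So $\kappa$ is a Maurer-Cartan element commuting with all lifts. Therefore the sum is a Lie bracket and the lift commutes with the differentials. Lifts are $\fsp(W)$-invariant and vanish when an argument lies in $\fsp(W)$, so relative cochains go to relative cochains. Finally, $\fr$ is a solvable ideal complementary to the semisimple subalgebra $\s'$.
\end{proof}

We call $\g$ the {\bf symplectic envelope} of rank $m$ of the triple.

\subsection{The comparison theorem}

We recall Kostant's theorem \cite{Ko}. Consider a parabolic subalgebra of a semisimple Lie algebra, and an irreducible module of highest weight $\Lambda$. The $j$-th cohomology of the nilradical with coefficients in this module is the direct sum of the irreducible modules of the Levi factor with highest weights $w(\Lambda+\delta)-\delta$. Here $\delta$ is the half-sum of the positive roots, and $w$ runs over those minimal coset representatives for the Weyl group of the Levi factor which have length $j$.

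We write $\Sym_\lambda$ for the Schur functor of a partition $\lambda$, $\lambda'$ for the transpose of $\lambda$, and $W_\lambda$ for the irreducible $\fsp(W)$-module of highest weight $\lambda$. The next lemma is known; see \cite{Sa} for the homology of $\fu$ in all degrees.

\begin{lem}\label{lem:Kostant}
For $j\le m$ we have $H^j(\fu)\cong\bigoplus_{|\lambda|=j}\Sym_\lambda M^*\otimes W_{\lambda'}$ as $\gl(M)\oplus\fsp(W)$-modules.
\end{lem}

\begin{proof}
Put $d=\dim M$. The Lie algebra $\fu$ is the nilradical of the maximal parabolic subalgebra of $\fsp(M\oplus W\oplus M^*)$ attached to the $d$-th simple root. Let $w\ne1$ be a minimal coset representative. Each connected component of its support contains a descent, and the only possible descent is $s_d$. So the support is connected and contains $s_d$. If $w$ has length at most $m$, it therefore does not involve the last reflection $s_{d+m}$. Thus $w$ is a shuffle in the symmetric group on $d+m$ letters. Shuffles of length $j$ correspond to partitions $\lambda$ of $j$ inside a $d\times m$ rectangle, and
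$w\delta-\delta=(-\lambda_d,\cdots,-\lambda_1;\lambda'_1,\cdots,\lambda'_m)$.
\end{proof}

\begin{lem}\label{lem:rows}
Let $F$ be a $\q$-module. Regard $F$, $W\otimes F$ and $\fsp(W)$ as modules over $\g/\fu=\q\oplus\fsp(W)$. For $p\le m$ we have
\begin{align*}
H^p(\g,\s';F)&\cong\cH^p(F),\\
H^p(\g,\s';W\otimes F)&\cong\cH^{p-1}(M^*\otimes F),\\
H^p(\g,\s';\fsp(W))&\cong\cH^{p-2}(\wedge^2M^*).
\end{align*}
\end{lem}

\begin{proof}
Let $U$ be $\C$, $W$ or $\fsp(W)=\Sym^2W$. Take $\s'$-invariants in the Hochschild-Serre spectral sequence of the ideal $\fu\subset\fr$. This gives
\[
E_2^{i,j}=\cH^i\big((H^j(\fu)\otimes U)^{\fsp(W)}\otimes F\big)\Longrightarrow H^{i+j}(\g,\s';U\otimes F),
\]
where $\q$ acts on $H^j(\fu)$ through $\rho$. By Lemma \ref{lem:Kostant}, the space $(H^j(\fu)\otimes U)^{\fsp(W)}$ is nonzero for at most one $j\le m$. In the three cases it is $\C$ for $j=0$, $M^*$ for $j=1$, and $\wedge^2M^*$ for $j=2$. In total degree at most $m$, no differential can enter or leave this row.
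\end{proof}

\begin{thm}\label{thm:comparison}
Assume that $\cH^p(M^*\otimes M^*)=0$ for $p\le m$. Then the symplectic envelope $\g$ of rank $m$ satisfies
\[
H^p(\g,\s';\g)\cong\cH^p(\q,\rho,\varphi),\qquad H^p(\g,\s';\g^*)\cong\cH^p(\q^*),\qquad\forall p\le m-1.
\]
\end{thm}

\begin{proof}
Filter the coefficient module $\g$ by the ideals $\Sym^2M\subset\fu\subset\fk\subset\g$, and give the source of \eqref{eq:lift} the induced filtration. On the four successive quotients, the lift induces maps
\begin{align*}
\cH^p(\Sym^2M)&\to H^p(\g,\s';\Sym^2M),&\cH^{p-1}(\gl(M))&\to H^p(\g,\s';W\otimes M),\\
0&\to H^p(\g,\s';\fsp(W)),&\cH^p(\q)&\to H^p(\g,\s';\q).
\end{align*}
The first and the last are inflation maps, that is, the edge maps for the row $j=0$ in the proof of Lemma \ref{lem:rows}. The second sends $A$ to a cochain with exactly one argument in $\fu$. On the row $j=1$ it induces the identification
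\[
\gl(M)=\Hom_{\fsp(W)}(\fu/[\fu,\fu],W\otimes M).
\]
The target of the third is $\cH^{p-2}(\wedge^2M^*)$, which is zero by assumption. So all four maps are isomorphisms for $p\le m$, and their cones have no cohomology in degrees at most $m-1$. The same then holds for the cone of \eqref{eq:lift}, which proves the first statement.

The module $\g^*/\q^*=\fk^*$ has a filtration with quotients $\fsp(W)$, $W\otimes M^*$ and $\Sym^2M^*$. By Lemma \ref{lem:rows} and the assumption, their cohomology vanishes in degrees at most $m$. This proves the second statement.
\end{proof}

\section{Cocycle triples with vanishing cohomology and applications}\label{sec:example}

In this section, first we choose a graded Lie algebra $\q$ and a representation $M$. Then we choose a cocycle for which $\Omega^1$ is bijective. Finally, we deduce the main theorem.

Fix integers $m\ge3$ and $c\ge2$, and an odd integer $N\ge2cm+5$. Put $h=(N+1)/2$, so that $2h=1$ in $\Z/N$.

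\subsection{The Lie algebra}

Let $V_1,V_2,V_3$ be vector spaces of dimension $N$. For $i=1,2$ let $\n_i=V_i\oplus\wedge^2V_i$ be the free $2$-step nilpotent Lie algebra on $V_i$. Let $\n_3$ be the free $c$-step nilpotent Lie algebra on $V_3$. Define
\[
\s=\fsl(V_1)\oplus\fsl(V_2)\oplus\fsl(V_3)\oplus\fsl_2,\qquad\n=\n_1\oplus\n_2\oplus\n_3,\qquad\q=\s\ltimes\n,
\]
where $\fsl_2$ acts trivially on $\n$. Let $E_i$ be the derivation of $\q$ which multiplies an element by its degree in $V_i$.

The homology $H_p(\n)$ is graded by the multidegree $a=(a_1,a_2,a_3)$ in $V_1,V_2,V_3$. For $p\le m$, only multidegrees with
\begin{equation}\label{eq:bound}
a_i\ge0,\qquad2(a_1+a_2+a_3)\le2cm\le N-5
\end{equation}
occur. An irreducible $\s$-module has a {\bf charge} in $(\Z/N)^3$, namely the character by which the centers of the three groups $SL(V_i)$ act. The part of $H_p(\n)$ of multidegree $a$ has charge $a$ modulo $N$.

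We need only the following components of $H_\bullet(\n)$.
\begin{itemize}\item In multidegree zero there is only $H_0=\C$.
\item In positive degrees up to its nilpotency class, $\n_i$ has the same homology as the free Lie algebra, namely $H_1=V_i$.
\item In degree one in each of $V_i$ and $V_j$, with $i\ne j$, there is only $V_i\otimes V_j\subset H_2$.
\item For $i=1,2$, the chain complex of $\n_i$ in degree three is the injection $\wedge^3V_i\to V_i\otimes\wedge^2V_i$. So there is only $\Sym_{(2,1)}V_i\subset H_2$.
\end{itemize}

\begin{lem}\label{lem:q}
Let $p\le m$. Then $\cH^p(\q^*)=0$, and $\cH^p(\q)=0$ unless $p=1$. The classes of $E_1,E_2,E_3$ form a basis of $\cH^1(\q)$.
\end{lem}

\begin{proof}
The module $\q$ has a filtration whose quotients are $\s$ and the homogeneous components of the $\n_i$. We apply \eqref{eq:trivial} to these quotients and to their duals, and compare charges using \eqref{eq:bound}.

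The module $\s\cong\s^*$ has charge zero and no invariants, so it contributes nothing. The component of degree $d$ of $\n_i$ can only receive a map from homology of the same multidegree. So it contributes only for $d=1$, and then it contributes one dimension to $\cH^1$. Its dual would require $a_i+d\equiv0$ modulo $N$, whereas $0<a_i+d<N$. Finally, the cocycles $E_i$ are linearly independent, and there are no relative $1$-coboundaries because $\q^\s=0$.
\end{proof}

\subsection{The representation}

Let $V$ have dimension $N$. Denote by $[i,j,\cdots]$ the Schur module of $V$ whose Young diagram has columns of lengths $i,j,\cdots$, listed in any order. Over $\fsl(V)$ a column of length $N$ can be deleted. So for $b\in\Z/N$ we have well-defined irreducible $\fsl(V)$-modules
\[
\wedge^bV=[b],\qquad A_b(V)=[h,b].
\]
Their charges are $b$ and $h+b$, and their duals are $[-b]$ and $[h-1,-b]$.

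\begin{lem}\label{lem:mult}
The following statements hold over $\fsl(V)$.
\begin{itemize}
\item[\rm(i)] For every $b$, the trivial module occurs once in $\wedge^bV\otimes\wedge^{-b}V$. The module $V$ occurs once in $\wedge^bV\otimes\wedge^{1-b}V$ and once in $A_b(V)\otimes A_{-b}(V)$.
\item[\rm(ii)] For $b\ne1$, the module $\Sym_{(2,1)}V$ occurs once in $A_b(V)\otimes A_{2-b}(V)$.
\item[\rm(iii)] The module $\Sym_{(2,1)}V$ occurs once in $\Sym^2A_1(V)$.
\end{itemize}
\end{lem}

\begin{proof}
Between polynomial $GL(V)$-modules of the same degree, every $\fsl(V)$-linear map is $GL(V)$-linear. So we can use the rules of Pieri and Littlewood-Richardson.

(i) The first assertion is Schur's lemma. The other two multiplicities are those of $[b]$ in $V\otimes[b-1]$ and of $[h,b]$ in $V\otimes[h-1,b]$, where $1\le b\le N$. Both equal one.

(ii) Represent $b$ by an integer with $2\le b\le N$. We need the multiplicity of $[h,b]$ in $\Sym_{(2,1)}V\otimes[h-1,b-2]$. The skew diagram $[h,b]/[h-1,b-2]$ has three boxes and meets both columns. It is therefore a vertical domino together with one box in the other column. Its skew Schur function is $s_{(2,1)}$ if it is connected, and $s_{(2,1)}+s_{(1,1,1)}$ otherwise.

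(iii) Since $2(h+1)=N+3$, we need the multiplicity of $\nu=[N,2,1]$ in $\Sym^2[h,1]$. From $[h]\otimes V=[h,1]\oplus[h+1]$ we get
\[
(\Sym^2[h]\otimes\Sym^2V)\oplus(\wedge^2[h]\otimes\wedge^2V)\cong\Sym^2[h,1]\oplus([h,1]\otimes[h+1])\oplus\Sym^2[h+1].
\]
The product $[h]\otimes[h]=\bigoplus_i[h+i,h-i]$ is multiplicity free, and its constituents contained in the diagram $\nu$ are $[N,1]$ and $[N-1,2]$. For each of them, the complement in $\nu$ consists of two boxes in different rows and different columns. Hence each contributes exactly one copy of $\nu$ to the left-hand side, whether it lies in $\Sym^2[h]$ or in $\wedge^2[h]$. So $\nu$ occurs twice on the left. On the right, $\nu/[h,1]$ is a vertical strip, so the middle summand contains $\nu$ once. The last summand involves only diagrams with at most two columns. This leaves one copy in $\Sym^2[h,1]$.
\end{proof}

For $b\in\Z/N$, define irreducible $\s$-modules
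\begin{align*}
M^1_b&=A_{1-2b}(V_1)\otimes\wedge^bV_2,\\
M^2_b&=A_{1-2b}(V_2)\otimes\wedge^bV_1,\\
M^3_b&=\wedge^hV_1\otimes\wedge^bV_2\otimes\wedge^{h-b}V_3,
\end{align*}
and put $M^t=\bigoplus_bM^t_b$. Let $X_1,X_2,X_3$ be the irreducible $\fsl_2$-modules of dimensions $1,3,5$. Our representation is
\[
M=\bigoplus_{t=1}^3M^t\otimes X_t,\qquad\rho(\n)=0.
\]
We also name four submodules of $H_2(\n)$:
\[
R_0=V_1\otimes V_2,\qquad R_1=\Sym_{(2,1)}V_1,\qquad R_2=\Sym_{(2,1)}V_2,\qquad R_3=V_1\otimes V_3.
\]

The modules $X_t$ are pairwise non-isomorphic, and each has a unique invariant bilinear form up to scale, which is symmetric. Hence
\begin{equation}\label{eq:sl2}
\begin{gathered}
(\Sym^2M)^{\fsl_2}=\bigoplus_t\Sym^2M^t,\qquad\gl(M)^{\fsl_2}=\bigoplus_t\gl(M^t),\\
(M^*\otimes M^*)^{\fsl_2}=\bigoplus_t(M^t\otimes M^t)^*.
\end{gathered}
\end{equation}
We write $M^t_bM^t_{b'}$ for the image of $M^t_b\otimes M^t_{b'}$ in $\Sym^2M^t\subset\Sym^2M$.

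\begin{pro}\label{pro:M}
Let $p\le m$.
\begin{itemize}
\item[\rm(i)] We have $\cH^p(M^*\otimes M^*)=0$.
\item[\rm(ii)] We have $\cH^p(\gl(M))=0$ unless $p=0$. The space $\cH^0(\gl(M))\cong\C^{3N}$ consists of the maps acting by a scalar $e^t_b$ on each $M^t_b\otimes X_t$.
\item[\rm(iii)] We have $\cH^p(\Sym^2M)=0$ unless $p=2$. Moreover,
\begin{equation}\label{eq:H2}
\cH^2(\Sym^2M)=\bigoplus_{t=1}^3\Big(\bigoplus_{\{b,-b\}}\Hom_\s(R_t,M^t_bM^t_{-b})\oplus\bigoplus_{\{b,1-b\}}\Hom_\s(R_0,M^t_bM^t_{1-b})\Big),
\end{equation}
where the inner sums run over unordered pairs. Each summand is one-dimensional, so the total dimension is $3N+3$.
\end{itemize}
\end{pro}

\begin{proof}
Since $\fsl_2$ acts trivially on $H_p(\n)$, by \eqref{eq:trivial} and \eqref{eq:sl2} we can treat each $M^t$ separately. The case $t=2$ follows from the case $t=1$ by exchanging $V_1$ and $V_2$.

Let $t=1$. The charge of every $M^1_b$ satisfies $a_1+2a_2=h+1$ and $a_3=0$. A component of $H_p(\n)$ with a nonzero map to $(M^1\otimes M^1)^*$, to $\gl(M^1)$ or to $\Sym^2M^1$ therefore has $a_3=0$ and, respectively,
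\[
a_1+2a_2\equiv-3,\qquad a_1+2a_2\equiv0,\qquad a_1+2a_2\equiv3\pmod N.
\]
By \eqref{eq:bound}, the first congruence has no solution and the second forces $a=0$. The $M^1_b$ have distinct charges, so this gives (i) and (ii). The third congruence forces $a=(3,0,0)$ or $a=(1,1,0)$, so the component is $R_1$ or $R_0$. Comparing the charges in $V_2$, we see that $R_1$ can map to $M^1_bM^1_{b'}$ only if $b+b'=0$, and $R_0$ only if $b+b'=1$. For $b\ne b'$, the multiplicity is one by Lemma \ref{lem:mult} (i) and (ii). For $b=b'=0$, it is one by Lemma \ref{lem:mult} (iii).

There remains $b=b'=h$, where $M^1_h=\wedge^hV_1\otimes\wedge^hV_2$. The space $\Hom_\s(R_0,M^1_h\otimes M^1_h)$ is the tensor product of two copies of the line $\Hom_{\fsl(V)}(V,\wedge^hV\otimes\wedge^hV)$. The flip acts on both copies by the same sign. So the unique copy of $R_0$ lies in the symmetric square.

Let $t=3$. The charge of every $M^3_b$ satisfies $a_1=a_2+a_3=h$. The three congruences now say that $a_1$ and $a_2+a_3$ are both congruent to $-1$, to $0$, or to $1$. As before, this gives (i) and (ii). In the last case $a=(1,0,1)$ or $a=(1,1,0)$, so the component is $R_3$ or $R_0$, and $b+b'=0$ or $b+b'=1$ respectively. The multiplicity in $M^3_b\otimes M^3_{b'}$ is one by Lemma \ref{lem:mult} (i). The cases $b=b'$ concern $M^3_0=\wedge^hV_1\otimes\wedge^hV_3$ and $M^3_h=\wedge^hV_1\otimes\wedge^hV_2$, and the sign argument applies to both.

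Finally, each of the involutions $b\mapsto-b$ and $b\mapsto1-b$ of $\Z/N$ has $(N+1)/2$ orbits.
\end{proof}

\subsection{The cocycle and the main theorem}

Choose a relative $2$-cocycle $\varphi$ whose class has a nonzero component in every summand of \eqref{eq:H2}.

\begin{thm}\label{thm:triple}
With the above notations, $\cH^p(\q,\rho,\varphi)=0$ for all $p\le m$.
\end{thm}

\begin{proof}
Let $D=x_1E_1+x_2E_2+x_3E_3$ and $A=(e^t_b)\in\End_\s(M)$. Then $(D,A)$ is a $1$-cocycle of $(\q,\rho)$, because $[A,\rho(y)]=0=\rho(Dy)$ for all $y\in\q$. By Lemma \ref{lem:q}, Proposition \ref{pro:M} (ii) and the first sequence of Theorem \ref{thm:LES}, these cocycles span $\cH^1(\q,\rho)$, and $\cH^p(\q,\rho)=0$ for all other $p\le m$. By Proposition \ref{pro:M} (iii) and the second sequence, it suffices to show that $\Omega^1$ is bijective. The pairs $(D,A)$ form a space of dimension $3N+3=\dim\cH^2(\Sym^2M)$. So we only need to prove that $\Omega^1(D,A)=0$ implies $(D,A)=0$.

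The derivation $D$ acts on $R_0,R_1,R_2,R_3$ by the scalars
\[
r_0=x_1+x_2,\qquad r_1=3x_1,\qquad r_2=3x_2,\qquad r_3=x_1+x_3.
\]
The map $A$ acts on $M^t_bM^t_{b'}$ by $e^t_b+e^t_{b'}$. All components of the class of $\varphi$ are nonzero, so $\Omega^1(D,A)=0$ means that
\[
e^t_b+e^t_{-b}=r_t,\qquad e^t_b+e^t_{1-b}=r_0,\qquad\forall b\in\Z/N,\ t=1,2,3.
\]
Summing over $b$ gives $Nr_t=2\sum_be^t_b=Nr_0$. For $t=1,2,3$ this reads
\[
x_2=2x_1,\qquad x_1=2x_2,\qquad x_3=x_2.
\]
Therefore $D=0$. Now $e^t_{-b}=e^t_{1-b}$ for all $b$, so $e^t_b$ does not depend on $b$. Since $2e^t_0=0$, we obtain $A=0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $k\ge0$, and let $\mathfrak a$ be a nilpotent Lie algebra. There is a finite-dimensional perfect Lie algebra $\g$ which is not semisimple, whose radical maps onto $\mathfrak a$, and which satisfies
\[
H^p(\g,\g)=0,\qquad H_p(\g,\g)=0,\qquad\text{for all }p\le k\text{ and all }p\ge\dim\g-k.
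\]
\end{thm}

\begin{proof}
Choose $m\ge\max(3,k+1)$, choose $c\ge2$ at least the nilpotency class of $\mathfrak a$, and choose $N$ as above with $N\ge\dim\mathfrak a$. Let $\g$ be the symplectic envelope of rank $m$ of $(\q,\rho,\varphi)$. Its radical maps onto $\n_3$. So it is nonzero, and it maps onto $\mathfrak a$.

By Proposition \ref{pro:M} (i), Theorem \ref{thm:comparison} applies. Together with Theorem \ref{thm:triple} and Lemma \ref{lem:q}, it gives $H^p(\g,\s';\g)=H^p(\g,\s';\g^*)=0$ for $p\le k$. Applying \eqref{eq:HS} to $\g$, we get $H^p(\g,\g)=0$ and $H_p(\g,\g)^*=H^p(\g,\g^*)=0$ for $p\le k$. In particular $\g/[\g,\g]=H_0(\g,\g)=0$. A perfect Lie algebra is unimodular, so Poincar\'e duality gives $H^p(\g,\g)\cong H_{\dim\g-p}(\g,\g)$. This covers the remaining degrees.
\end{proof}

\begin{rmk}
For $c=2$ the radical $\fr$ has nilpotency class at most three, because $\Sym^2M$ is central in $\fr$ and the quotient is $2$-step nilpotent. This cannot be lowered. Indeed, if a perfect Lie algebra has a nonzero radical $\fr$ of class at most two, then a Levi-invariant complement of $[\fr,\fr]$ defines a grading. The corresponding derivation has nonzero trace, so it is outer.
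\end{rmk}

\begin{rmk}
The bound on the degree is inherent in this method. The top cohomology classes of $\fu$ and of the $\n_i$ are invariant under the Levi subalgebra. So Lemma \ref{lem:Kostant} and the comparison of charges both fail in high degrees.
\end{rmk}

\section{Embedding tensors and Leibniz homology}\label{sec:Leibniz}

In this section, first we give a vanishing criterion for the Leibniz algebra of an equivariant embedding tensor. Then we apply it to the Lie algebras of Theorem \ref{thm:main}, and to a small Leibniz algebra for which it works in all degrees.

Let $\q$ be any Lie algebra, $L$ a $\q$-module and $T:L\to\q$ a map of $\q$-modules. Then $[Tu,Tv]=T(Tu\cdot v)$. Thus $T$ is an embedding tensor, and $[u,v]_T=Tu\cdot v$ is a left Leibniz bracket on $L$; see \cite[Section 2]{STZ}. The Leibniz homology $HL_\bullet(L)$ is the homology of the tensor algebra of $L$ with the differential
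\begin{equation}\label{eq:Loday}
u_1\cdots u_p\longmapsto\sum_{i<j}(-1)^{i-1}u_1\cdots\hat u_i\cdots u_{j-1}[u_i,u_j]_Tu_{j+1}\cdots u_p.
\end{equation}
For $T=\mathrm{Id}$, the following result is a consequence of Pirashvili's spectral sequence \cite{P1}.

\begin{pro}\label{pro:HL}
Assume that $T$ is surjective and that $H_p(\q,L)=0$ for $p\le k$. Then $HL_p(L)=0$ for $1\le p\le k+1$.
\end{pro}

\begin{proof}
Place $\q$ in homological degree zero and a copy $L[1]$ of $L$ in degree one. Form the semidirect product of $\q$ with the free graded Lie algebra on $L[1]$. Since $T$ is equivariant, it extends to a derivation $d$ of degree $-1$ vanishing on $\q$. We have $d^2=0$, because $d^2$ is a derivation vanishing on generators. The enveloping algebra is
\[
B=\Big(\bigoplus_{p\ge0}L[1]^{\otimes p}\Big)\otimes U(\q).
\]
It is a nonnegatively graded complex of free right $U(\q)$-modules. Since $T$ is surjective, $H_0(B)=\C$.

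Consider the differential graded $B$-module $P=B\otimes_{U(\q)}L$, whose part of degree $p$ is $L^{\otimes(p+1)}$. Its differential replaces a factor $u_i$ from $L[1]$ by $Tu_i$, with the sign $(-1)^{i-1}$. Moving $Tu_i$ to the right produces exactly \eqref{eq:Loday}. Hence $H_p(P)=HL_{p+1}(L)$. On the other hand,
\[
\C\otimes^{\mathbb L}_BP\simeq\C\otimes^{\mathbb L}_{U(\q)}L,
\]
which computes $H_\bullet(\q,L)$. Suppose that $P$ has nonzero homology, and let $p$ be the lowest degree in which it occurs. Since $B$ is nonnegatively graded,
\[
H_p(\q,L)\cong\C\otimes_{H_0(B)}H_p(P)=H_p(P)\ne0.
\]
Therefore $p>k$.
\end{proof}

\begin{cor}\label{cor:HL}
The Lie algebra $\g$ of Theorem \ref{thm:main} satisfies $HL_p(\g)=0$ for $1\le p\le k+1$.
\end{cor}

\begin{proof}
Apply Proposition \ref{pro:HL} to the identity map of $\g$.
\end{proof}

Recall that a Leibniz algebra is called semisimple if its largest Lie quotient is semisimple.

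\begin{thm}\label{thm:Leibniz}
There is a Leibniz algebra $L$ of dimension $15$ which is not semisimple and satisfies $HL_p(L)=0$ for all $p\ge1$.
\end{thm}

\begin{proof}
Let $\q=\fsl_2\ltimes V$, with $V=\C^2$, be the derived algebra of a maximal parabolic subalgebra of $\fsl_3$. Consider the irreducible $\fsl_3$-modules with highest weights $2\varpi_1+\varpi_2$ and $\varpi_1+2\varpi_2$. They are dual to each other and have dimension $15$. By Kostant's theorem, for one of them, which we call $L$, the $\fsl_2$-modules
\[
H_0(V,L),\qquad H_1(V,L),\qquad H_2(V,L)
\]
are irreducible of dimensions $3$, $5$ and $2$. None of them is trivial. So $H_p(\q,L)=0$ for all $p$, by the dual of \eqref{eq:HS}.

The graded $\Sym(V)$-module $L$ has minimal generators $H_0(V,L)\cong\fsl_2$ and minimal relations $H_1(V,L)$. Thus $L$ is the quotient of the induced module $U(\q)\otimes_{U(\fsl_2)}\fsl_2$ by the submodule generated by an irreducible $\fsl_2$-module of dimension $5$. The inclusion $\fsl_2\subset\q$ extends to a map of $\q$-modules from this induced module to $\q$. It is surjective because $[V,\fsl_2]=V$. It kills the relations because $\q$ has no irreducible $\fsl_2$-submodule of dimension $5$. We obtain a surjective equivariant embedding tensor $T:L\to\q$.

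By Proposition \ref{pro:HL}, the Leibniz algebra $(L,[\cdot,\cdot]_T)$ has $HL_p(L)=0$ for all $p\ge1$. It is not semisimple, since $T$ is a homomorphism onto the non-semisimple Lie algebra $\q$.
\end{proof}

\end{document}
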